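\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\geq{\geqslant}
\def\leq{\leqslant}
\newcommand{\QS}{\mathcal Q(S)}
\newcommand{\FS}{\mathcal F(S)}
\newcommand{\ML}{\mathcal{ML}(S)}
\newcommand{\FML}{\mathcal{FML}(S)}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Almost fuchsian groups and the bending flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonahon proved that, near the fuchsian locus, a quasifuchsian metric which is not fuchsian is determined by the bending of its convex core. We give a short proof of this theorem, and of his description of the bending data that occur. We turn the question into a boundary value problem for an ordinary differential equation, and solve it with the implicit function theorem.
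\end{abstract}

\maketitle

Let $S$ be the complement of $p\geq0$ points in a closed connected surface, with $\chi(S)<0$, and set $\theta=-3\chi(S)-p$. A complete hyperbolic metric on $S\times\mathbb R$ is \emph{fuchsian} if, after an isotopy, $S\times\{0\}$ is totally geodesic and of finite area. Quasiconformal deformations of such metrics are called \emph{quasifuchsian}. Their isotopy classes form a manifold $\QS$ of dimension $2\theta$. The fuchsian classes form a closed submanifold $\FS$ of dimension $\theta$, which we identify with the Teichm\"uller space of $S$. We assume $\theta>0$, since otherwise $\QS$ is a point.

The convex core of $q\in\QS$ has an upper and a lower boundary surface. Each of them carries a hyperbolic metric $m^\pm(q)\in\FS$, and is bent along an element $\beta^\pm(q)$ of the space $\ML$ of compactly supported measured geodesic laminations \cite{Thu}\cite{EpsMar}. When $q$ is fuchsian, $m^\pm(q)=q$ and $\beta^\pm(q)=0$. The \emph{bending map} is $\beta=(\beta^+,\beta^-):\QS\to\ML^2$. Thurston conjectured that it parametrizes $\QS-\FS$. Our purpose is to give a simpler proof of the following two results of Bonahon \cite{Bon05}.

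\begin{thm}[Bonahon]
\label{thm:Main}
The submanifold $\FS$ has an open neighborhood $V$ in $\QS$ such that $\beta$ maps $V-\FS$ homeomorphically onto its image.
\end{thm}

A pair $(\mu,\nu)\in\ML^2$ \emph{fills up} $S$ if no non-zero measured lamination has intersection number $0$ with both $\mu$ and $\nu$; equivalently, if $\mu$ and $\nu$ cut $S$ into compact polygons with at most one puncture each. Write $\FML$ for the set of these pairs.

\begin{thm}[Bonahon]
\label{thm:Image}
One can choose $V$ in Theorem~\ref{thm:Main} so that $\beta(V)-\{(0,0)\}$ is an open subset of $\FML$ whose intersection with the ray through any $(\mu,\nu)\in\FML$ is of the form $\left]0,\varepsilon_{\mu\nu}\right[(\mu,\nu)$, with $\varepsilon_{\mu\nu}>0$.
\end{thm}

Bonahon blows up $\QS$ along $\FS$. He shows that the metrics with $\beta^+$ proportional to $\mu$, and those with $\beta^-$ proportional to $\nu$, form submanifolds of the blow-up which are transverse near its boundary. He then parametrizes their intersection, and proves that the submanifolds vary continuously with $\mu$ and $\nu$ in the $\mathrm C^\infty$ topology. His tools include shear-bend coordinates \cite{Bon96}, the tangent spaces of $\ML$ \cite{Bon97}, the differentiability properties of $\beta$ \cite{Bon98}, and Thurston's parametrization of projective structures \cite{KamTan}.

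For orientable surfaces, the whole conjecture has since been proved by Dular and Schlenker when $S$ is closed \cite{DulSch1} (see also \cite{DulSch2}), and by Dular when $S$ has punctures \cite{Dul}. The image of $\beta$ had been found by Bonahon and Otal \cite{BonOta}. These global results lie much deeper; injectivity rests, among other things, on the rigidity of hyperbolic $3$--manifolds with smooth convex boundary.

We use none of the results of the last two paragraphs. Bending along $\mu$ is the flow of an explicit vector field $\ii X_\mu$, defined near $\FS$ in coordinates where $\FS$ is real. A metric with small bending $(t\mu,t\nu)$ is then the same thing as a path which starts at a real point $m$, follows $\ii X_\mu$ for time $t$, follows $\ii X_\nu$ for time $t$, and ends at a real point; the metric is the corner of the path. So we only have to make the imaginary part of the end point vanish. After division by $t$, this equation in $m$ still makes sense at $t=0$, where it says that $m$ is a critical point of the length function $l_\mu+l_\nu$. Such a point is unique and non-degenerate, and the implicit function theorem applies. The laminations enter only as continuous parameters in a differential equation, and $\beta$ is never differentiated. Theorems~\ref{thm:Main} and \ref{thm:Image} are obtained together as Theorem~\ref{thm:Final}.

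\medskip
\noindent\textbf{Acknowledgements:}
Several ideas are borrowed. The decisive role of the non-degenerate minimum of $l_\mu+l_\nu$ comes from \cite{Bon05}, where the first order analysis is traced back to Thurston and Epstein; see also \cite{Ser1}. Our division by $t$ is what remains of Bonahon's blow-up. Series \cite[\S3]{Ser2} identifies limits of groups with small bending by reaching a group from its two boundary surfaces and comparing imaginary parts. Bonsante and Schlenker \cite{BonSch} treat the anti-de Sitter analogue, including the case of small laminations, as a fixed point problem for a composition of two earthquakes; our composition of two flows is an imaginary time counterpart of theirs. The Hamiltonian description of bending is also known; see \cite{Pla}. The contribution of this paper is the reduction of both theorems to one equation, in Section~\ref{sect:Equation}, and the short argument that results.

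\section{The bending flow}
\label{sect:Flow}

We assume that $S$ is oriented; the other case is deduced at the end of Section~\ref{sect:Param}.

Recall that $\ML$ is homeomorphic to $\mathbb R^\theta$, that its space of rays is compact, and that weighted multicurves are dense in it. The length $l_\mu(m)$ of $\mu\in\ML$ for the metric $m\in\FS$ is continuous and homogeneous in $\mu$, and is positive if $\mu\neq0$ \cite{Thu}\cite{Ker85}.

The space $\QS$ is a simply connected complex manifold, and $\FS$ is a real analytic, totally real submanifold of half its dimension. In particular, a holomorphic function on $\QS$ is determined by its values on $\FS$. Holonomy gives a holomorphic injection of $\QS$ into the affine variety $\mathcal R(S)$ of characters of representations $\pi_1(S)\to\mathrm{PSL}_2(\mathbb C)$, and we treat it as an inclusion. Fix Fenchel--Nielsen coordinates on $\FS$. Being real analytic, they extend to holomorphic coordinates on an open neighborhood $W$ of $\FS$ in $\QS$ (see \cite{Kou}\cite{Tan} for explicit versions). From now on, $W$ is an open subset of $\mathbb C^\theta$, and $\FS\subset W$ is an open subset of $\mathbb R^\theta$.

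We quote four classical results. The first two are purely $2$--dimensional, and the last two concern one side of the convex core at a time.

\begin{enumerate}
\item[(A)] \emph{Earthquakes are Hamiltonian} \cite{Wol83}\cite{Wol85}\cite{Ker85}. The left earthquake flow along $\mu\in\ML$ is the flow of the vector field $J\nabla l_\mu$ on $\FS$. Here $\nabla$ is the vector of partial derivatives in Fenchel--Nielsen coordinates, and $J$ is a constant invertible real matrix, namely the standard symplectic matrix up to normalization.

\item[(B)] \emph{Minima of length} \cite{Ker83}\cite{Ker92}\cite{Wol87}. Let $(\mu,\nu)\neq(0,0)$. The function $l_\mu+l_\nu$ has a critical point on $\FS$ if and only if $(\mu,\nu)$ fills up $S$. This critical point $\kappa(\mu,\nu)$ is then unique, and the hessian there is positive definite. (For the hessian of the length of a general lamination, see also \cite[\S3.3]{Wol08}.)

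\item[(C)] \emph{Quakebends} \cite[\S3]{EpsMar}\cite[\S2]{McM}. For $m\in\FS$ and $\mu\in\ML$, the left earthquake path along $\mu$ issued from $m$ extends to a holomorphic map $E^\mu_m:\mathbb C\to\mathcal R(S)$, whose values on the imaginary axis are the holonomies obtained by bending $m$ along multiples of $\mu$. The two sides of a convex core are bent in opposite directions so that, for the appropriate orientation of $S\times\mathbb R$,
\[
q=E^{\beta^+(q)}_{m^+(q)}(\ii)=E^{\beta^-(q)}_{m^-(q)}(-\ii)
\qquad\text{for every } q\in\QS.
\]

\item[(D)] \emph{Continuity} \cite{KeeSer} (see \cite[\S2]{Ser2} for this form). The two maps $\eta^\pm=(m^\pm,\beta^\pm):\QS\to\FS\times\ML$ are continuous.
\end{enumerate}

All four are also used in \cite{Bon05}, with (A) in its coordinate-free form, and with (D) in the stronger form that $\eta^\pm$ is a local homeomorphism.

The next lemma goes back to Kerckhoff \cite{Ker85}; see also \cite[\S6]{KeeSer2}. We recall its proof, because it provides all the regularity that we need for our flows.

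\begin{lem}
\label{lem:Length}
Each $l_\mu$ extends to a holomorphic function $L_\mu$ on $\QS$. If $\mu_n\to\mu$, then $L_{\mu_n}\to L_\mu$ uniformly on compact subsets.
\end{lem}

\begin{proof}
The holonomy of a simple closed geodesic stays loxodromic throughout $\QS$, and its complex length is a holomorphic extension of its length, with positive real part. By linearity, we obtain $L_\mu$ for weighted multicurves, with $\re L_\mu\geq0$.

Suppose that $\mu_n\to\mu$, and that each $l_{\mu_n}$ has an extension $L_{\mu_n}$ with $\re L_{\mu_n}\geq0$. The $L_{\mu_n}$ form a normal family by Montel's theorem, and converge pointwise to $l_\mu$ on $\FS$. Every limit of a subsequence is therefore a holomorphic extension of $l_\mu$. There is at most one such extension, so the whole sequence converges to it, and its real part is non-negative. Apply this first to sequences of weighted multicurves, to define $L_\mu$ for every $\mu$, and then to arbitrary sequences.
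\end{proof}

Consider the holomorphic vector field $X_\mu=J\nabla L_\mu$ on $W$. For $s\in\mathbb R$, let $B^{s\mu}$ be the time $s$ map of the local flow of $\ii X_\mu$, which we call the \emph{bending flow}. The notation is consistent because $X_{t\mu}=tX_\mu$ for $t\geq0$. Note that $B^0$ is the identity, and that $B^{-\mu}$ is the inverse of $B^\mu$.

By Lemma~\ref{lem:Length} and the Cauchy estimates, $X_\mu(w)$ and its derivative in $w$ are continuous in $(\mu,w)$. The basic theorem on differential equations with parameters \cite[Chap.~V]{Har} then gives the following.
\begin{enumerate}
\item[$(*)$] The point $B^{s\mu}(w)$ is defined on an open set of triples $(s,\mu,w)$, which contains those where $s=0$ or $\mu=0$. On this set, $B^{s\mu}(w)$ and its derivative in $w$ are continuous in $(s,\mu,w)$.
\end{enumerate}

\begin{lem}
\label{lem:Flow}
There is an open neighborhood $O$ of $\FS\times\{0\}$ in $\FS\times\ML$ such that, for $(m,\mu)\in O$ and for either sign, $B^{\pm\mu}(m)$ is defined and is the unique $q\in\QS$ with $\eta^\pm(q)=(m,\mu)$.
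\end{lem}

\begin{proof}
The maps $\eta^\pm$ are injective by (C) and continuous by (D). Their source and target are manifolds of dimension $2\theta$, so their images are open by invariance of domain. Let $O$ consist of those $(m,\mu)$ which lie in both images and for which $B^{s\mu}(m)$ is defined for $|s|\leq1$. This set is open and contains $\FS\times\{0\}$.

For $(m,\mu)\in O$, the unique $q$ with $\eta^\pm(q)=(m,\mu)$ is $E^\mu_m(\pm\ii)$, by (C). It therefore suffices to show that $B^{s\mu}(m)=E^\mu_m(\ii s)$ for $|s|\leq1$. Let $w(z)$ be the holomorphic solution of $w'=X_\mu(w)$ with $w(0)=m$, defined on a small disk around $0\in\mathbb C$. By (A), $w(z)=E^\mu_m(z)$ for real $z$, and hence on the whole disk. Thus $B^{s\mu}(m)=w(\ii s)=E^\mu_m(\ii s)$ for small real $s$. Both $B^{s\mu}(m)$ and $E^\mu_m(\ii s)$ are real analytic functions of $s$ with values in $\mathcal R(S)$, so they agree on $[-1,1]$.
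\end{proof}

\section{An equation for small bending}
\label{sect:Equation}

Fix $m_*\in\FS$, and let $\Sigma$ be the compact set of all $\lambda=(\mu,\nu)\in\ML^2$ with $l_\mu(m_*)+l_\nu(m_*)=1$. These pairs are not required to fill up $S$. The map $(\lambda,t)\mapsto t\lambda$ is a homeomorphism from $\Sigma\times\left]0,\infty\right[$ to $\ML^2-\{(0,0)\}$.

For $x=(\lambda,t,m)\in\Sigma\times\left[0,\infty\right[\times\FS$ with $\lambda=(\mu,\nu)$, the corner and the end point of the path described in the introduction are
\[
f(x)=B^{t\mu}(m)\qquad\text{and}\qquad g(x)=B^{t\nu}\bigl(f(x)\bigr).
\]
Let $D$ be the set of those $x$ for which these two points are defined, and for which $(m,t\mu)$ and $(\re g(x),t\nu)$ both belong to $O$. By $(*)$, the set $D$ is open in $\Sigma\times\left[0,\infty\right[\times\FS$, and contains every $x$ with $t=0$.

Define $G:D\to\mathbb R^\theta$ by
\[
G(x)=\re\int_0^1\Bigl[X_\mu\bigl(B^{st\mu}(m)\bigr)+X_\nu\bigl(B^{st\nu}(f(x))\bigr)\Bigr]\,ds.
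\]
By $(*)$ again, $G$ and $\partial G/\partial m$ are continuous on all of $D$. Integrating the velocity of the path, we see that $g(x)-m$ is $\ii t$ times the above integral. Since $m$ is real,
\begin{equation}
\label{eq:Im}
\im g(x)=t\,G(x).
\end{equation}
When $t=0$, the integrand is constant and real, so that
\begin{equation}
\label{eq:Zero}
G(\lambda,0,m)=J\nabla(l_\mu+l_\nu)(m).
\end{equation}
Let $Z\subset D$ be the zero set of $G$, and let $Z^+$ be the part of $Z$ where $t>0$. Finally, let $V_0$ be the set of those $q\in\QS$ for which $\eta^+(q)$ and $\eta^-(q)$ both belong to $O$. By (D), it is an open neighborhood of $\FS$.

\begin{prop}
\label{prop:Equation}
The map $f$ restricts to a homeomorphism $Z^+\to V_0-\FS$. If $x=(\lambda,t,m)\in Z^+$, then $\beta(f(x))=t\lambda$ and $m^+(f(x))=m$.
\end{prop}

\begin{proof}
If $x\in Z^+$, then $g(x)$ is real by \eqref{eq:Im}, so $(m,t\mu)$ and $(g(x),t\nu)$ belong to $O$. Since $f(x)=B^{t\mu}(m)=B^{-t\nu}(g(x))$, Lemma~\ref{lem:Flow} gives
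\[
\eta^+(f(x))=(m,t\mu)\qquad\text{and}\qquad\eta^-(f(x))=(g(x),t\nu).
\]
This proves the second statement, and shows that $f(x)\in V_0-\FS$.

Conversely, let $q\in V_0-\FS$. By (C), $\beta(q)\neq(0,0)$, so $\beta(q)=t\lambda$ for a unique $t>0$ and a unique $\lambda=(\mu,\nu)\in\Sigma$. The point $x=(\lambda,t,m^+(q))$ depends continuously on $q$ by (D). Lemma~\ref{lem:Flow} gives $q=B^{t\mu}(m^+(q))=B^{-t\nu}(m^-(q))$, which means that $f(x)=q$ and $g(x)=m^-(q)$. Hence $x\in D$, and $G(x)=0$ by \eqref{eq:Im}. In view of the second statement, $q\mapsto x$ is a continuous inverse for $f:Z^+\to V_0-\FS$.
\end{proof}

\section{Solving the equation}
\label{sect:Solve}

\begin{prop}
\label{prop:Solve}
There are an open subset $\Omega$ of $\Sigma\times\left[0,\infty\right[$ and a continuous map $k:\Omega\to\FS$ with the following properties.
\begin{enumerate}
\item[(i)] The graph $N$ of $k$ is an open subset of $Z$, and contains every point of $Z$ with $t=0$.
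\item[(ii)] For $\lambda\in\Sigma$, the set $\{t:(\lambda,t)\in\Omega\}$ is a non-empty interval $\left[0,\varepsilon_\lambda\right[$ if $\lambda$ fills up $S$, and is empty otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:Zero} and (B), the points of $Z$ with $t=0$ are exactly the $(\lambda,0,\kappa(\lambda))$ where $\lambda$ fills up $S$. At such a point, $\partial G/\partial m$ is $J$ times the hessian of $l_\mu+l_\nu$, and is invertible.

We apply the implicit function theorem, in the version where the parameter $(\lambda,t)$ ranges over a metric space and where only $G$ and $\partial G/\partial m$ are assumed continuous. (This is what the usual proof by contraction gives.) For each $\lambda_0\in\Sigma$ that fills up $S$, it provides a box $R=A\times\left[0,\varepsilon\right[$, with $A$ an open neighborhood of $\lambda_0$ in $\Sigma$ and $\varepsilon>0$, and an open neighborhood $C_R$ of $\kappa(\lambda_0)$ in $\FS$, such that $Z\cap(R\times C_R)$ is the graph of a continuous map $k_R:R\to C_R$.

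Any two of these maps $k_R$ and $k_{R'}$ agree on $R\cap R'$. Indeed, $R\cap R'$ is a union of segments $\{\lambda\}\times\left[0,\delta\right[$. On such a segment, the closed condition $k_{R'}(\lambda,t)=k_R(\lambda,t)$ is equivalent to the open condition $k_{R'}(\lambda,t)\in C_R$. It holds at $t=0$, where both sides are equal to $\kappa(\lambda)$, and therefore on the whole segment.

The $k_R$ thus define a continuous map $k$ on the union $\Omega$ of the boxes. Its graph is the union of the sets $Z\cap(R\times C_R)$, which proves (i). If $(\lambda,t)\in\Omega$, then $\{\lambda\}\times[0,t]\subset\Omega$; in particular $(\lambda,0,k(\lambda,0))\in Z$, so that $\lambda$ fills up $S$. This proves (ii).
\end{proof}

\section{Parametrizing by small bending}
\label{sect:Param}

Set $N^+=N\cap Z^+$ and $V=\FS\cup f(N^+)$.

\begin{thm}
\label{thm:Final}
The set $V$ is open in $\QS$, and $\beta$ maps $V-\FS$ homeomorphically onto
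\[
U=\bigl\{t\lambda:\ \lambda\in\Sigma\cap\FML,\ 0<t<\varepsilon_\lambda\bigr\},
\]
which is an open subset of $\ML^2$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:Solve}, the set $U$ is open and $(\lambda,t,m)\mapsto t\lambda$ is a homeomorphism $N^+\to U$. By Proposition~\ref{prop:Equation}, this map is equal to $\beta\circ f$, and $f$ is a homeomorphism from $N^+$ to $V-\FS$. Therefore $\beta:V-\FS\to U$ is a homeomorphism.

Since $N^+$ is open in $Z^+$, its image $V-\FS$ is open in $V_0-\FS$, and hence in $\QS$. It remains to show that $V$ is a neighborhood of every $m\in\FS$. If not, some sequence $q_n\in V_0-V$ converges to $m$. By Proposition~\ref{prop:Equation}, $q_n=f(x_n)$, where $x_n=(\lambda_n,t_n,m^+(q_n))\in Z^+$ and $t_n\lambda_n=\beta(q_n)$. By (D), $t_n\to0$ and $m^+(q_n)\to m$. As $\Sigma$ is compact, we can pass to a subsequence for which $x_n$ converges to a point $(\lambda,0,m)$. This point belongs to $D$, hence to $Z$ by continuity of $G$, and hence to $N$ by Proposition~\ref{prop:Solve}(i). Since $N$ is open in $Z$, it follows that $x_n\in N^+$ for large $n$. Then $q_n\in V$, a contradiction.
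\end{proof}

This proves Theorems~\ref{thm:Main} and \ref{thm:Image} when $S$ is orientable.

If $S$ is not orientable, apply Theorem~\ref{thm:Final} to its orientation cover $\widehat S$, and call the resulting sets $\widehat V$ and $\widehat U$. The covering involution $\sigma$ acts on $\mathcal Q(\widehat S)$, $\mathcal F(\widehat S)$ and $\mathcal{ML}(\widehat S)$, and commutes with $\beta$. Lifting identifies $\QS$, $\FS$ and $\ML$ with its fixed point sets. By considering complementary regions, one sees that a pair fills up $S$ exactly when its lift fills up $\widehat S$. Both theorems then hold for $V=\widehat V\cap\QS$, provided that $\beta(V-\FS)$ is the whole of $\widehat U\cap\ML^2$. To check this, let $\lambda$ be a $\sigma$--invariant pair which fills up $\widehat S$ and, for $0<t<\varepsilon_\lambda$, let $q_t\in\widehat V$ be the metric with $\beta(q_t)=t\lambda$. Since $\beta(\sigma q_t)=\beta(q_t)$, the closed condition $\sigma q_t=q_t$ is equivalent to the open condition $\sigma q_t\in\widehat V$. The latter holds for small $t$, because $q_t=f(\lambda,t,k(\lambda,t))$ converges to a fuchsian metric as $t\to0$. Therefore $\sigma q_t=q_t$ for every $t$, as required.

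\medskip

Two remarks may be useful.

For a fixed $\lambda=(\mu,\nu)$ filling up $S$, the function $G$ is real analytic in $(t,m)$. Moreover $\partial G/\partial t=0$ at $t=0$, because the derivative of the integrand is purely imaginary there. The curve $q_t=f(\lambda,t,k(\lambda,t))$, whose bending is $(t\mu,t\nu)$, is consequently real analytic near $t=0$, and
\[
q_t=\kappa(\lambda)+\ii t\,X_\mu(\kappa(\lambda))+\mathrm O(t^2).
\]
This first order behavior is the starting point of \cite{Bon05}, and appears here as a by-product.

The method is local, since $\partial G/\partial m$ is only controlled near $t=0$. It says nothing about whether a metric outside of $V$ can have its bending in $U$. For this question, see \cite{Ser2}, and the global results of \cite{DulSch1}\cite{Dul}.

\end{document}
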